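# On Bergman complete manifolds which are not Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which convexity properties follow from completeness of the Bergman metric. In every dimension $n\ge2$ we construct a simply connected Bergman complete manifold on which bounded holomorphic functions separate points and give local coordinates, but which has no plurisubharmonic exhaustion function. We also show that the Serre problem has a negative answer for a bounded Bergman complete fiber in $\mathbb C^3$, and that Błocki's criterion is not necessary for Bergman completeness.

## 0. Introduction

Our main subject is the Levi problem for Bergman complete manifolds. For a manifold $M$ whose points are separated by holomorphic functions, it asks whether
$$M\ \text{is Bergman complete}\ \Longrightarrow\ M\ \text{is Stein}.\tag{$*$}$$
Two results form the background:

– $(*)$ holds for domains in $\mathbb C^n$ (see [Bre]) and for domains in Stein manifolds (see [Kob 1]);

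– Kobayashi's question whether every Bergman complete manifold is holomorphically convex (see [Kob 2]) has recently been answered in the negative (see [Xiao]).

The surfaces of [Xiao] are flat disc bundles over compact curves. They carry no non-constant holomorphic function, but they do have plurisubharmonic exhaustion functions. Thus they say nothing about $(*)$, which to our knowledge has remained undecided.

We show that $(*)$ is false in every dimension $n\ge 2$ (Theorem 2.1). Our examples are simply connected, their points are separated by *bounded* holomorphic functions, and they have no plurisubharmonic exhaustion function at all.

A related question comes from the Serre problem. A holomorphic bundle with Stein base is Stein if the fiber is an open Riemann surface (see [Mok]), a bounded pseudoconvex domain with vanishing first Betti number (see [Siu]), or hyperconvex (see [Ste]). Hyperconvexity implies Bergman completeness (see [Bło-Pfl], [Her], [Chen]), and the bounded fiber in the counterexample of [Coe-Loeb] is not Bergman complete. We show that Bergman completeness of the fiber nevertheless does not suffice (Theorem 3.2).

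Finally, Błocki weakened Kobayashi's sufficient condition for Bergman completeness and asked whether the weaker condition is necessary (see [Bło 1], [Bło 2]). A plane domain shows that it is not (Theorem 4.1).

None of these examples can be hyperconvex, and we rely on the approach to non-hyperconvex domains of Jarnicki, Pflug and Zwonek [Jar-Pfl-Zwo]. They verify Kobayashi's criterion on a dense family of simple functions, and they bound the kernel from below by extension from slices. They also construct domains by infinitely many cuts, each so thin that the Bergman kernel hardly changes. In Section 2 we make such cuts along an infinite sequence of modifications of $\mathbb C^2$, and use them to produce the dense family.

## 1. Definitions and known results

The letter $E$ stands for the unit disc. A sequence in a manifold is *divergent* if it leaves every compact set.

For an $n$-dimensional complex manifold $M$, let $A^2(M)$ be the Hilbert space of square integrable holomorphic $n$-forms. For $M\subset\mathbb C^n$ we identify forms with functions. In local coordinates put
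$$K_M(p)=\sup\{|f(p)|^2: f\in A^2(M),\ \|f\|\le1\}.$$
The quotient $|f(p)|^2/K_M(p)$ does not depend on the coordinates and is at most $\|f\|^2$. If the forms in $A^2(M)$ realize all $1$-jets at every point, then $i\partial\bar\partial\log K_M$ defines the *Bergman metric*, with distance $b_M$. We call $M$ *Bergman complete* if this metric exists and is complete.

We use two standard facts (see [Jar-Pfl]). Square integrable holomorphic forms extend across analytic hypersurfaces. If domains $D_j$ increase to a bounded domain $D\subset\mathbb C^n$, then $K_{D_j}$ decreases to $K_D$.

Kobayashi's condition reads
$$\frac{|f(p_\nu)|^2}{K_M(p_\nu)}\to0\quad\text{for every }f\in A^2(M)\text{ and every divergent sequence }(p_\nu).\tag{C}$$
It suffices to check it for $f$ in a set with dense linear span, and along a subsequence of any given divergent sequence. By the product formula for the kernel, (C) passes to Cartesian products.

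**Theorem 1.1** (see [Kob 1], [Kob 2]). *If the Bergman metric of $M$ exists and (C) holds, then $M$ is Bergman complete.*

**Theorem 1.2** (see [Pfl]). *Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain. If $z^0\in\partial D$ lies on the boundary of a ball disjoint from $D$, then $K_D(z)\to\infty$ as $z\to z^0$.*

The next statement is a consequence of Hardt's triviality theorem.

**Theorem 1.3** (see [Boc-Cos-Roy], Theorem 9.3.2). *Let $u$ be a continuous semialgebraic function on a semialgebraic set $Z$. Then $\{u<\Lambda\}$ is homeomorphic to $Z$ for all large $\Lambda$.*

We also need a classical observation.

**Lemma 1.4.** *If $h:M\to E$ is holomorphic and $|h(p_\nu)|\to1$, then $|f(p_\nu)|^2/K_M(p_\nu)\to0$ for every $f\in A^2(M)$.*

*Proof.* For each $m$ the quotient is at most $\|h^mf\|^2/|h(p_\nu)|^{2m}$. So its upper limit is at most $\|h^mf\|^2$, which tends to $0$ as $m\to\infty$. ∎

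Failure of convexity will always be detected as follows. Suppose $M$ contains closed analytic discs whose boundaries lie in one compact set and whose centers diverge. By the maximum principle, $M$ then has no plurisubharmonic exhaustion function and is not holomorphically convex.

## 2. Affine modifications

This section contains the main result.

**Theorem 2.1.** *For every $n\ge2$ there is a simply connected complex manifold $X$ of dimension $n$ such that:*

(i) *bounded holomorphic functions separate the points of $X$ and give local coordinates at every point;*

(ii) *$X$ satisfies (C) and is Bergman complete;*

(iii) *$X$ has no plurisubharmonic exhaustion function and is not holomorphically convex.*

Every open Riemann surface is Stein, so the bound on $n$ is sharp. Taking products with polydiscs, we may assume $n=2$.

Destroying Steinness by infinitely many modifications is an idea of Fornæss (see [For 1], [For 2]). We attach the modifications along the curves $z=w^j$, whose order of contact grows. Such curves appear, for another purpose, in [Iva].

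Let $Y^*=\mathbb C_*\times\mathbb C$, with coordinates $(w,z)$. For $j,N\ge0$ take copies $U_j$ and $V_N$ of $\mathbb C^2$, with coordinates $(w,\eta_j)$ and $(w,x_N)$. Identify their parts $\{w\ne0\}$ with $Y^*$ by
$$z=w^j(1+w\eta_j),\qquad z=w^Nx_N.$$
Denote the lines $\{w=0\}$ in $U_j$ and $V_N$ by $C_j$ and $H_N$. Put
$$Y_N=Y^*\cup C_0\cup\dots\cup C_{N-1},\qquad M_N=Y_N\cup H_N,\qquad Y=\bigcup_NY_N.$$
The identity of $Y_N$ extends to holomorphic maps $\pi_N:M_{N+1}\to M_N$ and $\Pi_N:Y\to M_N$, given by
$$x_N=w^{j-N}(1+w\eta_j)\ \text{ on }U_j\ (j\ge N),\qquad x_N=wx_{N+1}\ \text{ on }V_{N+1}.$$
We have $\pi_N\circ\Pi_{N+1}=\Pi_N$. The map $\Pi_N$ sends each $C_j$, $j\ge N$, to a point of $H_N$.

**Lemma 2.2.** *There are holomorphic functions $y_0=z,y_1,y_2,\dots$ on $Y$, and biholomorphic maps $\iota_N$ of $M_N$ onto closed smooth algebraic surfaces in $\mathbb C^{N+2}$, such that*
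$$\iota_N\circ\Pi_N=(w,y_0,\dots,y_N).$$
*In particular, $M_N$ is Stein and $Y$ is Hausdorff.*

*Proof.* We show inductively that, in addition, $\iota_N$ is polynomial in each chart and its last coordinate is a non-constant affine function of $x_N$ on $H_N$. For $N=0$ we have $M_0=\mathbb C^2$.

Identify $M_N$ with its image. The lines $C_0,\dots,C_{N-1},H_N$ are the connected components of $M_N\cap\{w=0\}$, so they are disjoint algebraic sets. By the Nullstellensatz there is a polynomial $G$ which vanishes on these $C_j$ and equals $x_N(x_N-1)$ on $H_N$.

Let $\Gamma\subset M_N\times\mathbb C$ be the closure of the graph $y=G/w$ over $Y^*$. It is an algebraic set. Over $Y_N$ it is the graph of a holomorphic function, polynomial in each $U_j$, $j<N$.

On $V_N$ write $G=x_N(x_N-1)+wg(w,x_N)$ with a polynomial $g$. Over $V_N$ the set $\Gamma$ is the smooth surface
$$w(y-g)=x_N(x_N-1).$$
This surface is covered by the two parametrizations
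$$x_N=1+w\eta_N,\quad y=g+\eta_N(1+w\eta_N),$$
$$x_N=wx_{N+1},\quad y=g+x_{N+1}(wx_{N+1}-1).$$
They are biholomorphic onto open subsets, with inverses
$$\eta_N=\frac{x_N-1}{w}=\frac{y-g}{x_N},\qquad x_{N+1}=\frac{x_N}{w}=\frac{y-g}{x_N-1}.$$
Hence $\Gamma=M_{N+1}$, and $\pi_N$ is the projection. On $H_{N+1}$ we have $y=g(0,0)-x_{N+1}$. Put $y_{N+1}=y\circ\Pi_{N+1}$. ∎

*Proof of Theorem 2.1.* We shall choose numbers $\Lambda_0=2,\Lambda_1,\Lambda_2,\dots$ and put
$$X=\{p\in Y:\ |w|<1,\ |y_k|<\Lambda_k\ \text{ for all }k\ge0\}.$$

*Step 1: the choice of the cuts.* Write
$$Z_N=\{p\in Y_N:\ |w|<1,\ |y_k|<\Lambda_k\ \text{ for }k\le N\}.$$
For any $Z\subset Y$ let $Z^*=Z\cap Y^*$. Fix a dense sequence $(q_i)$ in $Y^*$ and the compact sets
$$T=\{|w|=\tfrac12,\ |z|\le1\}\subset Y^*,\qquad L_N=\bigcup_{j<N}\{p\in U_j:|w|\le N,\ |\eta_j|\le N\}\subset Y_N.$$
Let $\varphi_j$ be the closed disc $\{|w|\le\frac12,\ \eta_j=0\}\subset U_j$. Its boundary lies in $T$ and its center lies in $C_j$.

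Starting with $O_0=\emptyset$, we choose $\Lambda_N$ and then a simply connected domain $O_N\subset\subset Z_N$, for $N=1,2,\dots$, so that:

(a) $\Lambda_N>1+\max|y_N|$, the maximum being taken over $T\cup L_N\cup\overline{O}_{N-1}$;

(b) $Z_N$ is connected and simply connected;

(c) $O_N$ contains $\overline O_{N-1}$ and the set $\{p\in L_N:|w|\le1-\frac1N,\ |y_k|\le\Lambda_k-\frac1N\text{ for }k\le N\}$;

(d) if $i\le N$ and $q_i\in Z_N^*$, then $q_i\in O_N^*$ and $K_{O_N^*}(q_i)\le K_{Z_N^*}(q_i)+\frac1N$.

Suppose the choices have been made up to $N\ge0$. By (a) and the maximum principle, $|y_k|<\Lambda_k$ on every $\varphi_j$ for $k\le N$. These functions are constant on $C_N$. Therefore
$$Z_N':=\{p\in Y_{N+1}:|w|<1,\ |y_k|<\Lambda_k\text{ for }k\le N\}=Z_N\cup C_N.$$
Since $C_N$ is a closed complex curve in $Z_N'$, the set $Z_N'$ is connected and its fundamental group is a quotient of that of $Z_N$. For $N\ge1$ the latter is trivial by (b). For $N=0$ we have $Z_0=E_*\times2E$, whose fundamental group is generated by the boundary of $\varphi_0\subset Z_0'$. So $Z_N'$ is simply connected in both cases.

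By Lemma 2.2, $Z_N'$ is a semialgebraic subset of $\mathbb C^{N+3}$. Theorem 1.3, applied to $|y_{N+1}|^2$, shows that (a) and (b) hold for all large $\Lambda_{N+1}$. Fix such a number.

Next apply Theorem 1.3 to a proper non-negative semialgebraic function on $Z_{N+1}$. Its large sublevel sets are relatively compact simply connected domains which exhaust $Z_{N+1}$. A sufficiently large one satisfies (c). It also satisfies (d), by the continuity of the kernel under increasing unions. This completes the induction.

By (a) and (c), every $O_N$ lies in $X$. Conversely, let $p\in X\cap L_m$. Then $|y_k(p)|<\Lambda_k-1$ for $k\ge m$, so $p\in O_N$ for large $N$. Thus $X=\bigcup_NO_N$ is a simply connected domain in $Y$.

*Step 2: proof of (i) and (iii).* The functions $w,y_0,y_1,\dots$ are bounded on $X$, and $(w,y_0,\dots,y_N)$ embeds $Y_N$. This gives (i).

The compact set $T$ and all the discs $\varphi_j$ lie in $X$. Their centers diverge, because each compact subset of $Y$ lies in some $Y_N$. This gives (iii).

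*Step 3: a dense family of forms.* Put
$$X_N=M_N\cap\{|w|<1,\ |y_k|<\Lambda_k\text{ for }k\le N\}\subset\subset M_N.$$
Then $\Pi_N(X)\subset X_N$ and $X_N\setminus\{w=0\}=Z_N^*$. Hence
$$A^2(X_N)=A^2(Z_N^*),\qquad A^2(X)=A^2(X^*),$$
and $\Pi_N^*:A^2(X_N)\to A^2(X)$ is simply restriction from $Z_N^*$ to $X^*$.

Holomorphic $2$-forms on the Stein manifold $M_N$ are square integrable on $X_N$, and they realize all $1$-jets at points of $Y_N$. So the Bergman metric of $X$ exists.

We claim that $\bigcup_N\Pi_N^*A^2(X_N)$ is dense in $A^2(X)$. Let $q=q_i\in X^*$ and $N\ge i$. Let $k\in A^2(X^*)$ and $k_N\in A^2(Z_N^*)$ be the reproducing kernels at $q$. Since $O_N^*\subset X^*\subset Z_N^*$, condition (d) gives
$$\|k-k_N\|_{X^*}^2\le k(q)-2k_N(q)+\|k_N\|^2_{Z_N^*}=K_{X^*}(q)-K_{Z_N^*}(q)\le\frac1N.$$
The kernels $k$ at the points $q_i\in X^*$ span a dense subspace, and the claim follows.

*Step 4: proof of (C).* Let $(p_\nu)$ diverge in $X$. Passing to a subsequence, assume that $w(p_\nu)$ and all $y_k(p_\nu)$ converge. If $|w(p_\nu)|\to1$, or $|y_k(p_\nu)|\to\Lambda_k$ for some $k$, then Lemma 1.4 applies.

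Otherwise, since $M_N$ is closed in $\mathbb C^{N+2}$, the points $\Pi_N(p_\nu)$ converge to some $a_N\in X_N$ for every $N$. If $a_N\in Y_N$ for some $N$, then $p_\nu\to a_N$ in $Y$ and $a_N\in X$, which is impossible. So $a_N\in H_N$ for every $N$.

Take $f\in A^2(X_N)$. Choose a holomorphic $2$-form $\theta$ on $M_{N+1}$ with $\theta(a_{N+1})\ne0$. We have $\pi_N(a_{N+1})=a_N$ and
$$\pi_N^*(dw\wedge dx_N)=w\,dw\wedge dx_{N+1}.$$
Hence $\pi_N^*f=u\theta$ near $a_{N+1}$, where $u$ is holomorphic and $u(a_{N+1})=0$. For large $\nu$ we obtain
$$\frac{|\Pi_N^*f(p_\nu)|^2}{K_X(p_\nu)}=|u(\Pi_{N+1}(p_\nu))|^2\,\frac{|\Pi_{N+1}^*\theta(p_\nu)|^2}{K_X(p_\nu)}\le|u(\Pi_{N+1}(p_\nu))|^2\,\|\theta\|^2_{X_{N+1}}\longrightarrow0.$$
By Step 3, (C) holds. Theorem 1.1 now gives (ii). ∎

**Remark 2.3.** Every holomorphic function on $X$ is bounded along the centers of the discs $\varphi_j$. Forms escape this restriction, since each modification allows them one more power of $1/w$. Poles of unbounded order play a similar role in the non-hyperconvex Bergman complete Reinhardt domain of [Her]. We do not know whether a manifold as in Theorem 2.1 can be contractible.

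## 3. Bundles with Reinhardt fibers

Let $D\subset\mathbb C^n$ be a bounded domain, let $\Phi\in\operatorname{Aut}D$, and let $S=\{t\in\mathbb C:|\operatorname{Im}t|<h\}$. Denote by $X_\Phi$ the quotient of $S\times D$ by the group generated by $(t,z)\mapsto(t+1,\Phi(z))$. It is a holomorphic bundle with fiber $D$ over the annulus $S/\mathbb Z$.

**Proposition 3.1.** *Assume that $D$ satisfies (C). Then $X_\Phi$ has properties (i) and (ii) of Theorem 2.1.*

Holomorphic separability of bundles with bounded pseudoconvex fibers goes back to [Siu]. For (C) we extend forms from a fiber, as is done for Hartogs domains in [Jar-Pfl-Zwo]. As $X_\Phi$ need not be Stein, an explicit series replaces the Ohsawa–Takegoshi theorem.

*Proof.* Elements of $A^2(X_\Phi)$ have the form $dt\wedge F(t)$, where $F:S\to A^2(D)$ is holomorphic and $\Phi^*F(t+1)=F(t)$. Up to a constant, the squared norm is the integral of $\|F(t)\|^2$ over $S\cap\{0<\operatorname{Re}t<1\}$.

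For $t_0\in S$ and $u\in A^2(D)$ put
$$g(t)=\Big(\frac{\sin\pi(t-t_0)}{\pi(t-t_0)}\Big)^2,\qquad F(t)=\sum_{k\in\mathbb Z}g(t+k)\,(\Phi^k)^*u.$$
The sum $\sum_k|g(t+k)|$ is bounded on $S$ by a constant depending only on $h$. Moreover, $F$ has the required invariance and $F(t_0)=u$. Consequently
$$K_{X_\Phi}(t,z)\ge cK_D(z),\qquad(t,z)\in S\times D,\tag{3.1}$$
for some $c>0$.

The same series extends any bounded holomorphic function from a fiber to a bounded holomorphic function on $X_\Phi$. Together with $e^{2\pi it}$, these extensions give (i). Multiplying forms by such functions and using (3.1), we see that the Bergman metric exists.

Represent a divergent sequence by points $(t_\nu,z_\nu)$ with $0\le\operatorname{Re}t_\nu\le1$, and assume that $t_\nu\to t_0$. If $t_0\in\partial S$, apply Lemma 1.4 to one of the functions $e^{\pm2\pi it-2\pi h}$. If $t_0\in S$, then $(z_\nu)$ diverges in $D$. For $dt\wedge F\in A^2(X_\Phi)$, inequality (3.1) gives
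$$\frac{\sqrt c\,|F(t_\nu)(z_\nu)|}{K_{X_\Phi}(t_\nu,z_\nu)^{1/2}}\le\frac{|F(t_0)(z_\nu)|}{K_D(z_\nu)^{1/2}}+\|F(t_\nu)-F(t_0)\|\longrightarrow0.\qquad∎$$

**Theorem 3.2.** *For every $n\ge3$ there is a bounded pseudoconvex Reinhardt domain $D\subset\mathbb C^n$ which is Bergman complete and is the fiber of a non-Stein holomorphic bundle over an annulus. The total space has properties (i)–(iii) of Theorem 2.1.*

Non-Stein bundles with Reinhardt fibers were studied in [Coe-Loeb], [Pfl-Zwo], [Oel-Zaf] and [Zaf], and our discs follow the first of these papers. Completeness of our fiber also follows from the characterization in [Zwo 1]. What we add is that the two phenomena are compatible, and that completeness passes to the total space.

*Proof.* Multiplying by a polydisc, we may assume $n=3$. Take $A\in SL_3(\mathbb Z)$ with the irreducible characteristic polynomial $x^3-5x^2+6x-1$. Its eigenvalues satisfy
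$$\lambda_1>2>\lambda_2>1>\lambda_3>0.$$
Let $e_1,e_2,e_3\in\mathbb R^3$ be corresponding eigenvectors. For $z\in\mathbb C_*^3$ write
$$L(z)=-(\log|z_1|,\log|z_2|,\log|z_3|)=x_1e_1+x_2e_2+x_3e_3.$$
Let $\Phi$ be the monomial automorphism with $L\circ\Phi=AL$. Put $a=\log\lambda_2/\log\lambda_1\in(0,1)$ and
$$D=\{z\in\mathbb C_*^3:\ x_1>0,\ x_3>0,\ |x_2|<x_1^a\}.$$
The set $L(D)$ is convex and $A$-invariant. So $D$ is pseudoconvex and $\Phi(D)=D$.

For $m\in\mathbb Z^3$ let $\mu_i(m)=\langle m,e_i\rangle$, and put $P=\{m:\mu_1(m)>0,\ \mu_3(m)>0\}$. If $m\in P$, then on $D$
$$|z^m|\le\exp(-\mu_1x_1+|\mu_2|x_1^a-\mu_3x_3).\tag{3.2}$$
In particular, $z^m$ is bounded. The set $P$ contains a basis of $\mathbb Z^3$: complete a primitive $m\in P$ to a basis and add large multiples of $m$ to the other two vectors. After the corresponding monomial change of coordinates, $D$ is bounded.

Let $\Theta=dz_1\wedge dz_2\wedge dz_3/(z_1z_2z_3)$. By (3.2), $z^m\Theta$ is square integrable for $m\in P$. It is not for $m\notin P$, because $L(D)$ is stable under adding positive multiples of $e_1$ and $e_3$. By Laurent expansion, the forms $z^m\Theta$, $m\in P$, are an orthogonal basis of $A^2(D)$.

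We check (C) for these forms. Let $(z_\nu)$ diverge in $D$. If $L(z_\nu)$ is bounded, we may assume $z_\nu\to z^0\in\partial D\cap\mathbb C_*^3$. A supporting plane of $L(D)$ gives an exterior ball at $z^0$, and Theorem 1.2 applies.

Otherwise we may assume $x_1+x_3\to\infty$ along the sequence. The plane spanned by $e_1$ and $e_3$ contains no non-zero integer vector, since the $A$-orbit of such a vector would span a proper rational invariant subspace. By Kronecker's theorem, $(\mu_1,\mu_3)(\mathbb Z^3)$ is dense in $\mathbb R^2$. Hence every $m\in P$ can be written as $m'+m''$ with $m',m''\in P$. By (3.2),
$$\frac{|z^m\Theta(z_\nu)|^2}{K_D(z_\nu)}\le|z_\nu^{m''}|^2\,\|z^{m'}\Theta\|^2\longrightarrow0.$$
Thus $D$ satisfies (C), and Proposition 3.1 applies to $X_\Phi$.

It remains to prove (iii). Put $b=\pi/(2\log\lambda_1)$ and take $h>b$. The function
$$\tau(\zeta)=\frac1{\log\lambda_1}\log\frac{1+\zeta}{1-\zeta}$$
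maps $E$ into $\{|\operatorname{Im}t|<b\}$. For $0<r<1$ and $i=1,3$, choose $\xi_i$ holomorphic near $\overline E$ with $\operatorname{Re}\xi_i(\zeta)=\lambda_i^{\operatorname{Re}\tau(r\zeta)}$ for $|\zeta|=1$. These real parts are positive on $\overline E$. So
$$\zeta\mapsto\big(\tau(r\zeta),\ \exp(-\xi_1(\zeta)e_1-\xi_3(\zeta)e_3)\big),$$
with the exponential taken coordinatewise, defines a closed disc in $X_\Phi$. Its boundary lies in the image of the compact set
$$\{(t,z):\ 0\le\operatorname{Re}t\le1,\ |\operatorname{Im}t|\le b,\ L(z)=\lambda_1^{\operatorname{Re}t}e_1+\lambda_3^{\operatorname{Re}t}e_3\}.$$
Its center lies in the fiber over $t=0$, and there
$$x_1=\frac1{2\pi}\int_0^{2\pi}\Big|\frac{1+re^{is}}{1-re^{is}}\Big|\,ds\longrightarrow\infty\qquad(r\to1).$$
So the centers diverge. ∎

**Remark 3.3.** By [Mok], no such fiber exists in dimension one. We do not know whether the Serre problem has a positive answer for Bergman complete bounded domains in $\mathbb C^2$.

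## 4. Zalcman type domains

The examples above satisfy (C). Zwonek showed that (C) is not necessary for Bergman completeness (see [Zwo 2]). Błocki then proved that for a bounded domain the following weaker condition is sufficient (see [Bło 1]):
$$\limsup_{z\to\partial D}\frac{|f(z)|^2}{K_D(z)}<\|f\|^2\qquad\text{for every }f\in A^2(D)\setminus\{0\}.\tag{B}$$
It is closely related to completeness of the Skwarczyński distance (see [Skw]),
$$\Big(1-\frac{|K_D(z,z')|}{\sqrt{K_D(z)K_D(z')}}\Big)^{1/2},$$
where $K_D(z,z')$ is the reproducing kernel.

**Theorem 4.1.** *There is a Bergman complete domain $D\subset E$ which does not satisfy (B) and is not complete for the Skwarczyński distance.*

We use rings of small discs, as in [Zwo 2], and the Cauchy integral technique for bounded point evaluations (see [Hed]).

*Proof.* For $j\ge1$ put $r_j=4^{-j}$, $N_j=r_j^{-2}$, $\rho_j=\exp(-r_j^{-5})$, and $a_{jk}=r_je^{2\pi ik/N_j}$ for $1\le k\le N_j$. The discs $\Delta(a_{jk},\sqrt{\rho_j})$ are pairwise disjoint and lie in $\{\frac34r_j<|\zeta|<\frac54r_j\}$. Let
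$$D=E\setminus\Big(\{0\}\cup\bigcup_{j,k}\overline\Delta(a_{jk},\rho_j)\Big).$$
If $z\in D$ and $|z|=r_j$, then $|z-a_{jk}|\le\pi r_j^3$ for some $k$. The function $1/(\zeta-a_{jk})$ has squared norm at most $2\pi\log(2/\rho_j)\le4\pi r_j^{-5}$. Therefore
$$K_D(z)\ge\frac1{4\pi^3r_j},\qquad z\in D,\ |z|=r_j.\tag{4.1}$$

Next we study the kernel on $\Sigma=\bigcup_j\{|z|=2r_j\}$. Let $\chi:\mathbb C_*\to[0,1]$ be the continuous function which:

– vanishes on each $\Delta(a_{jk},2\rho_j)$ and for $|\zeta|\ge0.9$;

– is affine in $\log|\zeta-a_{jk}|$ for $2\rho_j\le|\zeta-a_{jk}|\le\sqrt{\rho_j}$, and affine in $|\zeta|$ for $0.8\le|\zeta|\le0.9$;

– equals $1$ elsewhere.

Each annulus around a point $a_{jk}$ contributes at most $8\pi r_j^5$ to $\int|\nabla\chi|^2$. Hence
$$\int\frac{|\nabla\chi|^2}{|\zeta|^2}\,dA\le C\Big(1+\sum_jN_jr_j^3\Big)<\infty.\tag{4.2}$$
For $f\in A^2(D)$ and $z\in\Sigma$ we have
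$$f(z)=-\frac1\pi\int_D\frac{f(\zeta)}{\zeta-z}\,\frac{\partial\chi}{\partial\bar\zeta}\,dA(\zeta).$$
To see this, apply the Cauchy–Pompeiu formula to $\sigma_\varepsilon\chi f$ and let $\varepsilon\to0$. Here $0\le\sigma_\varepsilon\le1$ is a cut-off which vanishes near $0$, equals $1$ for $|\zeta|\ge\varepsilon$, and satisfies $\|\nabla\sigma_\varepsilon\|_{L^2}\to0$.

For $z\in\Sigma$ and $\zeta\in\operatorname{supp}\nabla\chi$ we have $|\zeta-z|\ge|\zeta|/3$. By (4.2) and dominated convergence, the evaluation functionals at $z$ converge in norm as $\Sigma\ni z\to0$. Thus $K_D(\cdot,z)\to f_0$ in $A^2(D)$. Evaluating the constant function $1$ shows that $f_0\ne0$. It follows that
$$K_D(z)\to\|f_0\|^2,\qquad\frac{|f_0(z)|^2}{K_D(z)}\to\|f_0\|^2\qquad(\Sigma\ni z\to0).\tag{4.3}$$
So (B) fails. Also, every sequence in $\Sigma$ tending to $0$ is a Cauchy sequence for the Skwarczyński distance.

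It remains to prove Bergman completeness. The Bergman metric is the pull-back of the Fubini–Study metric under $z\mapsto[K_D(\cdot,z)]$ (see [Kob 1]). Since
$$K_D(z)^{-1/2}=\frac{|\langle1,K_D(\cdot,z)\rangle|}{\|K_D(\cdot,z)\|},$$
the function $K_D^{-1/2}$ is Lipschitz with respect to $b_D$. By (4.1) and (4.3), there is $c>0$ such that, for large $j$, every curve in $D$ joining $\{|z|=2r_j\}$ to $\{|z|=r_j\}$ has Bergman length at least $c$. Hence $b_D(z^0,z)\to\infty$ as $z\to0$, for any fixed $z^0\in D$.

At every other boundary point, one of the maps $z$ and $\rho_j/(z-a_{jk})$ from $D$ to $E$ tends to $1$ in modulus. As $b_D$ dominates the Carathéodory distance (see [Jar-Pfl]), we have $b_D(z^0,z)\to\infty$ there too. So $D$ is Bergman complete. ∎
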